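\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sy}{\mathfrak{sp}}
\newcommand{\un}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Central charges of coset vertex operator algebras]
{Level rank duality and central charges of coset vertex operator algebras}
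\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the central charges of all Goddard--Kent--Olive cosets at
positive integral level form a closed well-ordered set $\CC$, whose set of
accumulation points is $1+\CC$. We also determine $\CC$ below $3/2$.
In particular, the least coset central charge greater than $1$ is the value
$8/7$ of the level $5$ parafermion vertex operator algebra.
\end{abstract}

\maketitle

\section{Introduction}

A coset vertex operator algebra is the commutant $\Com(L(\h),L(\g))$, where
$\g$ is a compact Lie algebra, $L(\g)$ is its simple affine vertex operator
algebra at positive integral level, and $L(\h)$ is generated by a subalgebra
$\h\subset\g$ \cite{GKO}. Parafermion vertex operator algebras and the unitary
minimal series of Virasoro algebras are examples. We denote by $\CC$ the set
of central charges of all cosets, with no bound on the rank or on the level.
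Finite orbifolds and conformal extensions of cosets give no further values.

Below $1$ the set $\CC$ consists of the numbers $1-6/m(m+1)$, $m\ge2$
\cite{FQS,GKO}, and the cosets in this range were studied in \cite{BG}.
The rational vertex operator algebras of central charge $1$ have recently been
classified under the usual regularity assumptions \cite{GR}.
Above $1$ much less is known. It is conjectured that there is a ``desert''
$(1,1+\delta)$ containing the central charge of no compact unitary conformal
field theory, and the first known value after $1$ is $8/7$. See
\cite{BLLT,KPV,Nak} for this conjecture and for numerical work on it.

Even for cosets the existence of a desert is not obvious. The central charge
is a difference of two numbers, and both may tend to infinity while the
difference stays bounded. For instance,
$\Com(L_{\widehat{\mf{sl}}_k}(2,0),L_{\widehat{\mf{sl}}_k}(1,0)^{\ot2})$ has
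central charge $2(k-1)/(k+2)<2$ for every $k$. This example is explained by
level rank duality: it is the parafermion vertex operator algebra
$K(\mf{sl}_2,k)$, a coset of rank one. Arakawa, Lam and Yamada \cite{ALY}
identified both algebras with the $W$-algebra
$\mathcal W_{k+1,k+2}(\mf{sl}_k)$.

We shall show that level rank duality is the only reason for a coset of large
rank to have small central charge (Theorem \ref{thm:bounded}).
From this we obtain a desert above every real number, together with the exact
set of accumulation points.

\begin{thm}\label{thm:order}
The set $\CC$ is a closed well-ordered subset of $\R$, and its set of
accumulation points is $1+\CC$. For $n\ge1$ the set $\CC\cap[0,n)$ has order
type $\om^n$, and $\CC$ has order type $\om^\om$.
\end{thm}

The statement resembles the theorem of J\o rgensen and Thurston on volumes of
hyperbolic $3$-manifolds \cite{Thu}. By Theorem \ref{thm:order}, the first two
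accumulation points are $1$ and $3/2$. We determine the part of $\CC$ between
them.

\begin{thm}\label{thm:list}
The set $\CC\cap(1,3/2)$ consists of the two series
\begin{equation}\label{eq:series}
\frac32-\frac{6}{m(m+1)}\quad(m\ge4),\qquad
\frac32-\frac{12}{m(m+2)}\quad(m\ge5)
\end{equation}
and the five numbers
\begin{equation}\label{eq:sporadic}
\frac87,\quad\frac{14}{11},\quad\frac43,\quad\frac{252}{185},\quad
\frac{256}{187}.
\end{equation}
In particular, no coset has central charge in the interval $(1,8/7)$.
\end{thm}

A table of known theories in this range is given in \cite{BLLT}. The new point
in Theorem \ref{thm:list} is that the list is complete.

One would like to have both theorems for all unitary rational vertex operator
algebras. We do not prove this. Our argument uses the Lie algebras $\g$ and
$\h$ throughout, and says nothing about algebras which are not given as cosets,
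such as those constructed in \cite{DJX,Hu}. Thus the desert conjecture is
established here only for cosets.

The proof combines three ingredients. The first is the reduction to maximal
subalgebras, for which we use Dynkin's classification \cite{Dyn1,Dyn2}, as was
done for central charge $0$ in \cite{BB,SW} and for central charge less than
$1$ in \cite{BG}. The second is the level rank duality of cosets inside free
fermions, which is well known \cite{Alt,BEHHH,Has}. The third is the
observation that the central charge increases with the level. Duality exchanges
ranks with levels, so the central charge increases with the rank as well.

In Section 2 we fix notation, prove monotonicity in the level, and recall the
maximal subalgebras of the classical Lie algebras. Section 3 collects the
dualities we need. In Section 4 we treat cosets of large rank.
Theorems \ref{thm:order} and \ref{thm:list} are proved in Sections 5 and 6,
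respectively.

\section{Preliminaries}

\subsection{Pairs and cosets}

All Lie algebras in this paper are Lie algebras of compact groups.
A \emph{level} on $\g$ is an invariant inner product whose restriction to each
simple ideal $\g_i$ is a positive integral multiple $k_i$ of the normalized
one. Let $L(\g)$ be the tensor product of the simple affine vertex operator
algebras of the $\g_i$ at level $k_i$ and the Heisenberg vertex operator
algebra of the center $\mf z$. Its Sugawara vector $\om_\g$ has central charge
\begin{equation}\label{eq:sugawara}
c(\g)=\dim\mf z+\sum_i\frac{k_i\dim\g_i}{k_i+h_i^\vee},
\end{equation}
where $h_i^\vee$ is the dual Coxeter number of $\g_i$.

A \emph{pair} $(\g,\h)$ consists of a Lie algebra $\g$ with a level and a
subalgebra $\h$ with the restricted level. The coset $\Com(L(\h),L(\g))$ has
conformal vector $\om_\g-\om_\h$ and central charge
$c(\g,\h)=c(\g)-c(\h)$. It is unitary \cite{GKO}. Hence by \cite{FQS},
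\begin{equation}\label{eq:FQS}
c(\g,\h)\in\Big\{1-\frac6{m(m+1)}\ \Big|\ m\ge2\Big\}\cup[1,\infty),
\end{equation}
and $c(\g,\h)=0$ only if $\om_\g=\om_\h$. In particular, a nonzero value is at
least $1/2$. The set $\CC$ of all the numbers $c(\g,\h)$ is closed under
addition and contains $\Z_{\ge0}$.

For simple $\g$, we write $\g_k$ for $\g$ with level $k$. We write $\su(n)_k$,
$\un(n)_k$ and $\sy(n)_k$ for these algebras with the form $-k\tr(xy)$, where
$\sy(n)\subset\un(2n)$ has rank $n$. We write $\so(n)_k$ for $\so(n)$ with the
form $-\frac k2\tr(xy)$. Thus $\so(3)_k=\su(2)_{2k}$ and
$\so(4)_k=\su(2)_k\op\su(2)_k$.

\subsection{Elementary pairs}

We call a pair \emph{elementary} if it is of one of the following forms.

(E0) $\g$ is one dimensional and $\h=0$.

(E1) $\g$ is simple and $\h$ is a maximal subalgebra.

(E2) $\g=\mf a_k\op\mf a_l$ with $\mf a$ simple, and $\h=\mf a_{k+l}$ is the
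graph of an automorphism of $\mf a$.

\begin{lem}\label{lem:chain}
For any pair $(\g,\h)$, the number $c(\g,\h)$ is a sum of central charges of
elementary pairs $(\g',\h')$ with $\dim\g'\le\dim\g$.
\end{lem}

\begin{proof}
Central charges add along a chain of subalgebras, so we may assume that $\h$ is
maximal in $\g$. Removing from both the largest ideal of $\g$ contained in
$\h$, we may also assume that $\h$ contains no nonzero ideal. Then
$\h+\mf a=\g$ for every nonzero ideal $\mf a$.

Let $\mf a$ be a minimal ideal. If $\g=\mf a$, the pair is of type (E0) or
(E1). Otherwise let $\mf b$ be a minimal ideal contained in $\mf a^\perp$.
The subspace $\h\cap\mf a^\perp$ is normalized by $\h+\mf a=\g$, so it is zero.
Likewise $\h\cap\mf b^\perp=0$, and so $\h\cap\mf a=0$. Thus $\h$ is the graph
of an isomorphism $\mf a^\perp\to\mf a$. The algebra $\mf a$ is not abelian,
for otherwise $\h$ would be an ideal. Hence the pair is of type (E2).
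\end{proof}

\subsection{Dependence on the level}

\begin{lem}\label{lem:mono}
Let $\g$ be simple of dimension $D$ and dual Coxeter number $h^\vee$, and let
$\h$ be a proper subalgebra. Put $c(k)=c(\g_k,\h)$.

$(1)$ The sequence $c(k)$, $k\ge1$, is strictly increasing and converges to
$D-\dim\h$.

$(2)$ Assume that $\h$ is simple with embedding index $I$, and put
$x=h^\vee_\h/I$. Then
\begin{equation}\label{eq:level2}
c(2)\ge\frac{2D(h^\vee-x)}{(h^\vee+1)(h^\vee+2)(x+2)}.
\end{equation}
\end{lem}

\begin{proof}
Write $\h=\bigoplus_j\h_j$, where $\h_0$ is the center and the other $\h_j$ are
simple with embedding index $I_j$. Put $d_j=\dim\h_j$, $x_0=0$ and
$x_j=h^\vee_{\h_j}/I_j$ for $j\ne0$. On a simple $\h_j$, the Killing form of
$\g$ is the sum of the Killing form of $\h_j$ and the trace form of
$\h_j^\perp$. The latter is nonzero, since $\h_j$ is not an ideal of $\g$.
Hence $x_j<h^\vee$ for all $j$. By \eqref{eq:sugawara},
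\begin{equation*}
c(k)=\frac{k}{k+h^\vee}\,b(k),\qquad
b(k)=D-\sum_jd_j\frac{k+h^\vee}{k+x_j}.
\end{equation*}
The function $b$ is strictly increasing unless $\h=0$, in which case $b=D$.
Moreover, $b(1)\ge0$ by \eqref{eq:FQS}. This proves (1).

In (2), the inequality $b(1)\ge0$ reads $\dim\h\le D(x+1)/(h^\vee+1)$. Hence
\begin{equation*}
b(2)\ge D\Big(1-\frac{(x+1)(h^\vee+2)}{(h^\vee+1)(x+2)}\Big)
=\frac{D(h^\vee-x)}{(h^\vee+1)(x+2)}.\qedhere
\end{equation*}
\end{proof}

For $\g=\so(n)$, $\su(n)$ and $\sy(r)$, the right hand side of
\eqref{eq:level2} is, respectively,
\begin{equation}\label{eq:level2cl}
\frac n{x+2}-1,\qquad\frac{2(n-1)(n-x)}{(n+2)(x+2)},\qquad
\frac{2r(2r+1)(r+1-x)}{(r+2)(r+3)(x+2)}.
\end{equation}

\begin{lem}\label{lem:diag}
For simple $\mf a$, the number $c(\mf a_k\op\mf a_l,\mf a_{k+l})$ is strictly
increasing in $k$ and in $l$. It tends to $c(\mf a_k)$ as $l\to\infty$ with $k$
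fixed, and to $\dim\mf a$ as $k,l\to\infty$.
\end{lem}

\begin{proof}
The number is equal to
\begin{equation*}
\Big(1-\frac{h^\vee}{k+h^\vee}-\frac{h^\vee}{l+h^\vee}
+\frac{h^\vee}{k+l+h^\vee}\Big)\dim\mf a,
\end{equation*}
and both partial derivatives of this expression are positive.
\end{proof}

\subsection{Maximal subalgebras of the classical Lie algebras}
\label{subsec:Dynkin}

A simple Lie algebra has finitely many conjugacy classes of maximal
subalgebras \cite{Dyn1,Dyn2}. By \cite{Dyn2}, a maximal subalgebra of a simple
classical Lie algebra is of one of the following types.

(S) $\mf s(\un(a)\op\un(b))\subset\su(a+b)$,
$\so(a)\op\so(b)\subset\so(a+b)$, or $\sy(a)\op\sy(b)\subset\sy(a+b)$.

(P) $\so(n)\subset\su(n)$ or $\un(m)\subset\so(2m)$.

(Q) $\sy(m)\subset\su(2m)$ or $\un(m)\subset\sy(m)$.

(T) $\su(a)\op\su(b)\subset\su(ab)$, $\so(p)\op\so(q)\subset\so(pq)$,
$\sy(a)\op\sy(b)\subset\so(4ab)$, or $\so(p)\op\sy(a)\subset\sy(pa)$,
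where $p,q\ge3$.

(I) A simple algebra $\m$ acting on an irreducible complex module of dimension
$n$. Here $\g$ is $\so(n)$, $\sy(n/2)$ or $\su(n)$ according as the module is
orthogonal, symplectic or not self-dual.

In type (I), put $d=\dim\m$. We call the module \emph{small} if $n\le2d+2$,
$n\le d+4$ or $n\le d+2$ in the three cases, respectively. We have
\begin{equation}\label{eq:level1}
c(\so(n)_1)=\frac n2,\qquad c(\sy(n/2)_1)>n-3,\qquad c(\su(n)_1)=n-1,
\end{equation}
and $c(\m)<d$ at every level. Hence by Lemma \ref{lem:mono},
\begin{equation}\label{eq:notsmall}
c(\g_k,\m)>3/2\ \text{ for all }k\text{ if the module is not small.}
\end{equation}

The small modules with $\m\ne\g$ are read off from \cite{MP} and
\cite[Theorems 4.4 and 5.1]{Lub}. Up to automorphisms of $\m$, they are as
follows.

(Ia) The \emph{quadratic} modules, listed here with the number $x$ of Lemma
\ref{lem:mono}.
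\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
module & $x$\\ \hline
adjoint module, $\m\ne\su(2)$ & $1$\\
traceless $S^2$ of $\so(m)$, $m=3$ or $m\ge5$ & $(m-2)/(m+2)$\\
traceless $\Lambda^2$ of $\sy(m)$, $m\ge3$ & $(m+1)/(m-1)$\\
$S^2$ of $\su(m)$, $m\ge3$ & $m/(m+2)$\\
$\Lambda^2$ of $\su(m)$, $m\ge5$ & $m/(m-2)$
\end{tabular}
\end{center}

(Ib) The following eleven embeddings, where a superscript denotes the embedding
index.
\begin{gather*}
A_7^{10}\subset\so(70),\quad B_4^2\subset\so(16),\quad
C_4^7\subset\so(42),\quad D_8^{16}\subset\so(128),\\
F_4^3\subset\so(26),\quad D_5^4\subset\su(16),\quad
E_6^6\subset\su(27),\\
A_5^6\subset\sy(10),\quad C_3^5\subset\sy(7),\quad
D_6^8\subset\sy(16),\quad E_7^{12}\subset\sy(28).
\end{gather*}

(Ic) The embeddings in Table \ref{tab:Ic}, the spin module of $B_3$, and the
four dimensional module of $A_1$. The spin module gives $\so(7)\subset\so(8)$
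by triality. The four dimensional module gives the quadratic embedding
$A_1\subset\so(5)\cong\sy(2)$.

By \eqref{eq:sugawara}, we have $c(\g_1,\m)=0$ in (Ia) and (Ib). These are
among the conformal embeddings of \cite{BB,SW}. We shall also use that if the
rank of $\m$ is sufficiently large, then a module of type (I) with $n<4d$ is
quadratic \cite[Theorem 5.1]{Lub}.

\section{Level rank duality}

Two pairs $(\g,\h)$ and $(\g',\h')$ are called \emph{partners} if there are
level preserving embeddings of $\g$ and $\g'$ in some $\so(N)_1$ such that
\begin{equation*}
\om_\g-\om_\h=\om_{\g'}-\om_{\h'}\quad\text{in }L(\so(N)_1).
\end{equation*}
Partners have the same central charge. The subalgebras
\begin{equation}\label{eq:Howe}
\begin{gathered}
\su(n)_k\op\un(k)_n\subset\so(2nk)_1,\qquad
\sy(n)_k\op\sy(k)_n\subset\so(4nk)_1,\\
\so(n)_k\op\so(k)_n\subset\so(nk)_1\quad(nk\ge2)
\end{gathered}
\end{equation}
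have coset central charge $0$ by \eqref{eq:sugawara}. The same holds for
$\so(N_1)\op\so(N_2)\subset\so(N_1+N_2)_1$ if $N_1,N_2\ge2$. In each case the
two Sugawara vectors therefore add up to $\om_{\so(N)}$. Subtracting two such
identities gives partners.

\begin{prop}\label{prop:partners}
The following pairs are partners.

$(1)$ $(X(n)_k\op X(n)_l,\,X(n)_{k+l})$ and $(X(k+l)_n,\,X(k)\op X(l))$, where
$X$ is $\su$, $\so$ or $\sy$. For $X=\su$ the last subalgebra means
$\mf s(\un(k)\op\un(l))$, and for $X=\so$ we assume $n\ge2$.

$(2)$ $(\su(n)_k,\so(n))$ and $(\so(2k)_n,\un(k))$.

$(3)$ $(\su(2m)_k,\sy(m))$ and $(\sy(k)_m,\un(k))$.
\end{prop}

\begin{proof}
For (1), apply \eqref{eq:Howe} to $(n,k+l)$ and to $(n,k)$ and $(n,l)$.
For $X=\su$ the partner is first obtained as $(\un(k+l)_n,\un(k)\op\un(l))$,
and the center of $\un(k+l)$ cancels. For (2), compare $\su(n)\op\un(k)$ with
$\so(n)\op\so(2k)$ in $\so(2nk)$. For (3), compare $\su(2m)\op\un(k)$ with
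$\sy(m)\op\sy(k)$ in $\so(4mk)$.
\end{proof}

We denote the central charges in (1), (2) and (3) by $S_X(n;k,l)$, $P(n,k)$
and $Q(m,k)$, respectively. The pairs of types (S), (P) and (Q) all occur in
Proposition \ref{prop:partners}, except for $(\so(a+b)_1,\so(a)\op\so(b))$.
This last pair has central charge $0$ or $1/2$.

For type (T), consider one of the real vector spaces
\begin{equation*}
\C^a\ot_\C\C^b\ot_\C\C^k,\qquad\R^p\ot\R^q\ot\R^s,\qquad
\R^p\ot(\HH^a\ot_\HH\HH^b),
\end{equation*}
of dimension $N$. It is acted on, respectively, by
\begin{gather*}
\mf t=\su(a)_{bk}\op\su(b)_{ak}\op\su(k)_{ab}\op\un(1),\qquad
\mf t=\so(p)_{qs}\op\so(q)_{ps}\op\so(s)_{pq},\\
\mf t=\so(p)_{4ab}\op\sy(a)_{pb}\op\sy(b)_{pa}.
\end{gather*}
We denote $N/2-c(\mf t)$ by $T_\C(a,b,k)$, $T_\R(p,q,s)$ and $T_\HH(p;a,b)$ in
the three cases.

Choose one of the three factors. By \eqref{eq:Howe}, it is paired with a
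classical algebra $\g$ which contains the other two. The level of $\g$ is the
parameter of the chosen factor. The algebra $\g$ is $\su(ab)_k$ in the first
case and $\so(pq)_s$ in the second, up to a permutation of the parameters. In
the third case it is $\so(4ab)_p$, $\sy(pa)_b$ or $\sy(pb)_a$. The resulting
coset has conformal vector $\om_{\so(N)}-\om_{\mf t}$, whichever factor was
chosen. Thus the three pairs are partners, and every pair of type (T) arises in
this way.

\begin{rmk}\label{rmk:mono}
{\rm Each parameter of $S_X$, $P$, $Q$, $T_\C$, $T_\R$ and $T_\HH$ is a level
in one of the partners. By Lemmas \ref{lem:mono} and \ref{lem:diag}, these
functions are nondecreasing in a parameter whenever the algebra carrying that
level is simple. We shall lower parameters only in such cases.}
\end{rmk}

\section{Cosets of large rank}

\begin{thm}\label{thm:bounded}
For every $C>0$ there is a number $R$ with the following property.
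If $(\g,\h)$ is an elementary pair with $1/2<c(\g,\h)\le C$ and $\dim\g>R$,
then it has a partner $(\g',\h')$ with $\dim\g'\le R$.
\end{thm}

\begin{proof}
Suppose the contrary. Then there is a sequence of elementary pairs with central
charges in $(1/2,C]$ such that the dimensions of the pairs, and of all their
partners, tend to infinity. The algebras involved are eventually classical.
Passing to a subsequence, we may assume that the type is fixed and that each
parameter is constant or tends to infinity. We show in each case that the
central charge tends to infinity, which is a contradiction.

\emph{Types} (E2) \emph{and} (S). The central charge is $S_X(n;k,l)$ with
$k\le l$, and both $n$ and $l$ tend to infinity. Fix $n_0\ge5$. By Remark
\ref{rmk:mono}, eventually
\begin{equation*}
S_X(n;k,l)\ge S_X(n;1,l)\ge S_X(n_0;1,l).
\end{equation*}
By Lemma \ref{lem:diag}, the right hand side tends to $c(X(n_0)_1)\ge n_0/2$.
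Since $n_0$ is arbitrary, the central charge tends to infinity.

\emph{Types} (P) \emph{and} (Q). Both parameters tend to infinity. For fixed
$k_0$ we eventually have $P(n,k)\ge P(n,k_0)$ and $Q(m,k)\ge Q(m,k_0)$.
By Proposition \ref{prop:partners} and \eqref{eq:sugawara}, the right hand
sides tend to
\begin{equation*}
\dim\so(2k_0)-\dim\un(k_0)=k_0^2-k_0,\qquad
\dim\sy(k_0)-\dim\un(k_0)=k_0^2+k_0.
\end{equation*}
Again $k_0$ is arbitrary.

\emph{Type} (T). The dimension of each of the three partners depends on only
two parameters. Hence at least two parameters tend to infinity. By
\eqref{eq:Howe}, $T_\C$ and $T_\R$ vanish if the third parameter is $1$, and
$T_\HH$ vanishes if $p=1$. So the third parameter is at least $2$, unless it is
one of the symplectic parameters of $T_\HH$. Fix $v\ge3$. By Remark
\ref{rmk:mono}, the central charge is eventually bounded below by one of
\begin{equation*}
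T_\C(2,v,w),\qquad T_\R(2,v,w),\qquad T_\HH(2;v,w),\qquad T_\HH(w;1,v),
\end{equation*}
where $w\to\infty$. Regarding $w$ as the level, we see that the limits are
\begin{gather*}
\dim\su(2v)-3-\dim\su(v),\qquad\dim\so(2v)-1-\dim\so(v),\\
\dim\sy(2v)-1-\dim\sy(v),\qquad\dim\so(4v)-3-\dim\sy(v).
\end{gather*}
Each of these tends to infinity with $v$.

\emph{Type} (I). Here $n\to\infty$. If $d\le n/4$ along a subsequence, then
the central charge is at least $n/4-3$ by \eqref{eq:level1} and Lemma
\ref{lem:mono}. Otherwise the rank of $\m$ tends to infinity and $n<4d$, so the
module is eventually quadratic. The central charge then vanishes at level $1$,
and so the level is at least $2$. Since $x\le2$ for a quadratic module, the
lower bounds \eqref{eq:level2cl} tend to infinity.
\end{proof}

\section{The set of central charges}

Let $\CE_R$ be the set of nonzero central charges of elementary pairs $(\g,\h)$
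with $\dim\g\le R$.

\begin{lem}\label{lem:sum}
For every $C>0$ there is a number $R$ such that each element of $\CC\cap[0,C]$
is a sum of at most $2C$ elements of $\CE_R$.
\end{lem}

\begin{proof}
Take $R\ge6$ as in Theorem \ref{thm:bounded}. Then
$1/2=S_{\su}(2;1,1)\in\CE_R$. By Lemma \ref{lem:chain}, an element of
$\CC\cap[0,C]$ is a sum of central charges of elementary pairs. A summand
greater than $1/2$ which is not in $\CE_R$ is the central charge of a partner
of dimension at most $R$. Applying Lemma \ref{lem:chain} to this partner, we
write the summand as a sum of elements of $\CE_R$. There are at most $2C$ terms
in all, for each is at least $1/2$.
\end{proof}

\begin{lem}\label{lem:subseq}
Every bounded sequence in $\CC$ has a subsequence which is either constant, or
strictly increasing with limit in $1+\CC$.
\end{lem}

\begin{proof}
First consider a sequence in $\CE_R$. There are finitely many elementary pairs
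of dimension at most $R$ if levels are disregarded. So we may assume that only
the levels vary, and that each level is constant or strictly increasing.
By Lemmas \ref{lem:mono} and \ref{lem:diag}, the sequence is then constant or
strictly increasing. In the latter case its limit is a positive integer or is
of the form $c(\mf a_k)$. A positive integer belongs to $1+\CC$. So does
$c(\mf a_k)=1+c(\mf a_k,\un(1))$, where $\un(1)$ is any one dimensional
subalgebra.

For a bounded sequence in $\CC$, apply Lemma \ref{lem:sum}. We may assume that
the number of summands is constant, and that each summand behaves as above.
Since $\CC+\CC\subset\CC$ and $1\in\CC$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Lemma \ref{lem:subseq}, $\CC$ contains no infinite strictly decreasing
sequence, and every accumulation point of $\CC$ lies in $1+\CC\subset\CC$.
Thus $\CC$ is well-ordered and closed. Conversely, for $\gamma\in\CC$ the
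elements
\begin{equation*}
\gamma+S_{\su}(2;1,l)=\gamma+1-\frac6{(l+2)(l+3)}
\end{equation*}
of $\CC$ increase to $1+\gamma$. Hence the derived set of $\CC$ is $1+\CC$.

By induction, the $n$-th derived set is $n+\CC$, whose least element is $n$.
A closed well-ordered subset of $\R$ is homeomorphic to an ordinal. In an
ordinal, the least element of the $n$-th derived set is $\om^n$. Therefore
$\CC\cap[0,n)$ has order type $\om^n$, and $\CC$ has order type $\om^\om$.
\end{proof}

\section{Central charges below $3/2$}

In this section we find all elementary pairs with central charge in $(1,3/2)$.
Every number below is an evaluation of \eqref{eq:sugawara}. By monotonicity,
each list of values may be stopped once it reaches $3/2$.

\subsection{Diagonal pairs}

Table \ref{tab:diag} gives $c(\mf a_k\op\mf a_l,\mf a_{k+l})$ for $k\le l$.
By Lemma \ref{lem:diag}, it contains every value less than $3/2$.
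The bound $13/7$ in the fourth row is $S_{\su}(5;1,2)$, which bounds
$S_{\su}(n;1,2)$ for $n\ge5$ by Remark \ref{rmk:mono}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
$\mf a$ & $k=1$, $l=1,2,\dots$ & $k\ge2$\\ \hline
$A_1$ & $1-\frac6{(l+2)(l+3)}$ &
$(2,l)$: $\frac32-\frac{12}{(l+2)(l+4)}$\\
& & $(3,3)$: $\frac{27}{20}$, $(3,4)$: $\frac{22}{15}$\\
& & $(3,5)$: $\frac{54}{35}$, $(4,4)$: $\frac85$\\
$A_2$ & $\frac45,\ \frac65,\ \frac{10}7,\ \frac{11}7$ &
$(2,2)$: $\frac{64}{35}$\\
$\so(n)$, $n\ge5$ & $1,\ \frac{2n-1}{n+1}$ &\\
$\su(n)$, $n\ge5$ & $\frac{2(n-1)}{n+2},\ \ge\frac{13}7$ &\\
$C_3$ & $\frac75,\ \frac{11}5$ &\\
$C_r$, $r\ge4$ & $\frac{2r(2r+1)}{(r+2)(r+3)}\ge\frac{12}7$ &\\
$G_2$ & $\frac{14}{15},\ \frac{22}{15},\ \frac95$ & $(2,2)$: $\frac73$\\
$F_4$ & $\frac{52}{55},\ \frac{91}{55}$ &\\
$E_6$ & $\frac67,\ \frac{54}{35}$ &\\
$E_7$ & $\frac7{10},\ \frac{13}{10},\ \frac{20}{11}$ &
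$(2,2)$: $\frac{133}{55}$\\
$E_8$ & $\frac12,\ \frac{21}{22},\ \frac{256}{187},\ \frac{208}{119}$ &
$(2,2)$: $\frac{31}{17}$
\end{tabular}
\medskip
\caption{Diagonal pairs.}\label{tab:diag}
\end{table}

\subsection{Classical pairs of types (S), (P), (Q) and (T)}

By Proposition \ref{prop:partners}, a pair of type (S) with central charge
greater than $1$ has the central charge of a diagonal pair. This value occurs
in Table \ref{tab:diag}, unless the diagonal algebra is $\so(2)$ or $\so(4)$.
We have $S_{\so}(2;a,b)=1$ and $S_{\so}(4;a,b)=2S_{\su}(2;a,b)$. The only value
in $(1,3/2)$ arising from these is $7/5$.

For types (P) and (Q), we have $P(n,1)=P(1,k)=Q(1,k)=0$ and
\begin{equation*}
P(n,2)=P(2,n)=Q(n,1)=\frac{2(n-1)}{n+2}\qquad(n\ge2).
\end{equation*}
The remaining cases are covered by Remark \ref{rmk:mono} and
\begin{gather*}
P(3,3)=\frac{10}7,\qquad P(3,4)=\frac{40}{21},\qquad P(4,3)=\frac{27}{14},\\
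Q(2,2)=1,\qquad Q(2,3)=\frac{10}7,\qquad Q(2,4)=\frac{25}{14},\qquad
Q(3,2)=\frac74.
\end{gather*}

For type (T), the central charge vanishes if a parameter of $T_\C$ or $T_\R$
is $1$. Also $T_\HH(1;a,b)=T_\HH(p;1,1)=0$. The remaining cases are covered by
Remark \ref{rmk:mono} and
\begin{gather*}
T_\C(2,2,2)=1,\qquad T_\C(2,2,3)=\frac{27}{14},\qquad
T_\R(3,3,2)=\frac{20}7,\\
T_\HH(2;1,2)=1,\qquad T_\HH(3;1,2)=\frac{25}{12},\\
T_\HH(2;1,3)=\frac74,\qquad T_\HH(2;2,2)=\frac{25}7.
\end{gather*}
Hence type (T) gives no value in $(1,3/2)$.

\subsection{Classical pairs of type (I)}

By \eqref{eq:notsmall}, we need only consider small modules. In (Ia) and (Ib)
the central charge is $0$ at level $1$. For the quadratic embedding
$A_1^{10}\subset\so(5)$, the values at levels $2$ and $3$ are $14/11$ and
$35/16$. In all other cases, \eqref{eq:level2cl} shows that the value at level
$2$ exceeds $3/2$, as follows.

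If $\g=\so(n)$, then either $x=1$ and $n\ge8$, or $x\le7/2$ and $n\ge14$.
The bound is at least $5/3$ or $17/11$, respectively. If $\g=\su(n)$, then
either $n=6$ and $x=3/5$, or $n\ge10$ and $x\le2$. The bound is $135/52$ or at
least $3$. If $\g=\sy(r)$, then $r\ge7$ and $x\le3/2$, and the bound is at
least $13/3$.

The embeddings (Ic) which have not yet been treated are listed in Table
\ref{tab:Ic}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l||l|l}
$\m\subset\g$ & $k=1,2,\dots$ & $\m\subset\g$ & $k=1$\\ \hline
$A_1^{35}\subset\sy(3)$ & $\frac{252}{185},\ \frac{49}{12}$ &
$B_3^{10}\subset\so(35)$ & $\frac72$\\
$A_1^{28}\subset\so(7)$ & $\frac7{10},\ \frac{90}{29}$ &
$B_5^8\subset\sy(16)$ & $\frac{176}{51}$\\
$G_2^1\subset\so(7)$ & $\frac7{10},\ \frac43,\ \frac{15}8$ &
$B_6^{16}\subset\sy(32)$ & $\frac{2288}{153}$\\
$G_2^9\subset\so(27)$ & $\frac{99}{26}$ &
$B_7^{16}\subset\so(128)$ & $\frac{176}{29}$\\
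$A_2^{15}\subset\su(10)$ & $\frac73$ &
$B_8^{32}\subset\so(256)$ & $\frac{1664}{47}$\\
$A_6^{10}\subset\su(35)$ & $\frac{98}{17}$ &
$D_4^{15}\subset\so(56)$ & $8$\\
$A_7^{15}\subset\su(56)$ & $\frac{320}{23}$ &
$D_7^{16}\subset\su(64)$ & $11$
\end{tabular}
\medskip
\caption{Small modules of type (Ic).}\label{tab:Ic}
\end{table}

\subsection{Exceptional pairs}

The maximal subalgebras of the exceptional Lie algebras and their embedding
indices are given in \cite{Dyn1}; see also \cite{MP}. A three dimensional
subalgebra of $F_4$, $E_7$ or $E_8$ gives a central charge greater than
$26/5-3$. All other maximal subalgebras are listed in Table \ref{tab:exc}.
There $T$ denotes $\un(1)$, and an index equal to $1$ is omitted.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ll|l||ll|l}
$\g$ & $\h$ & $k=1,2,\dots$ & $\g$ & $\h$ & $k=1,2,\dots$\\ \hline
$G_2$ & $A_2$ & $\frac45,\frac{22}{15},2$ &
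$E_7$ & $E_6T$ & $0,\frac{81}{70},\frac{12}5$\\
& $A_1A_1^3$ & $0,\frac{11}{12},\frac{96}{55}$ &
& $A_1D_6$ & $0,\frac45,\frac{128}{65}$\\
& $A_1^{28}$ & $0,\frac{154}{87}$ &
& $A_7$ & $0,\frac7{10},\frac{20}{11}$\\
$F_4$ & $B_4$ & $\frac7{10},\frac{16}{11},\frac{11}5$ &
& $A_2A_5$ & $0,\frac{27}{20},\frac{10}3$\\
& $A_1C_3$ & $0,\frac{21}{22},\frac{11}5$ &
& $A_1^3F_4$ & $0,\frac{351}{220}$\\
& $A_2A_2^2$ & $0,\frac{648}{385}$ &
& $G_2C_3$ & $0,\frac{49}{30}$\\
& $A_1^8G_2$ & $0,\frac{70}{33}$ &
& $A_1^7G_2^2$ & $0,\frac{147}{40}$\\
$E_6$ & $D_5T$ & $0,\frac87,\frac{128}{55}$ &
& $A_2^{21}$ & $0,\frac{35}6$\\
& $A_1A_5$ & $0,\frac{25}{28},\frac{32}{15}$ &
& $A_1^{24}A_1^{15}$ & $\frac{350}{221}$\\
& $A_2A_2A_2$ & $0,\frac{54}{35}$ &
$E_8$ & $D_8$ & $0,\frac12,\frac{256}{187},\frac{128}{51}$\\
& $F_4$ & $\frac45,\frac{130}{77}$ &
& $A_8$ & $0,\frac{21}{22},\frac{28}{11}$\\
& $C_4$ & $0,\frac67,\frac{21}{10}$ &
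& $A_4A_4$ & $0,\frac{25}{14}$\\
& $G_2A_2^2$ & $0,\frac{40}{21}$ &
& $A_2E_6$ & $0,\frac{81}{70},\frac{162}{55}$\\
& $G_2^3$ & $0,\frac{96}{35}$ &
& $A_1E_7$ & $0,\frac7{10},\frac{96}{55}$\\
& $A_2^9$ & $0,\frac{30}7$ &
& $G_2F_4$ & $0,\frac{91}{66},\frac{39}{11}$\\
& & & & $A_1^{16}A_2^6$ & $0,\frac{1067}{170}$\\
& & & & $B_2^{12}$ & $0,\frac{119}{18}$
\end{tabular}
\medskip
\caption{Exceptional pairs.}\label{tab:exc}
\end{table}

\subsection{The complete list}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Let $\gamma\in\CC\cap(1,3/2)$. By Lemma \ref{lem:chain} and \eqref{eq:FQS},
$\gamma$ is a sum of one or two nonzero central charges of elementary pairs.

If there are two summands, both are less than $1$. The three smallest nonzero
values in \eqref{eq:FQS} are $1/2$, $7/10$ and $4/5$. Hence either one summand
is $1/2$ and $\gamma$ lies in the first series in \eqref{eq:series}, or
$\gamma=7/10+7/10=7/5$.

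If there is one summand, then by the preceding subsections $\gamma$ lies in the
second series, or is one of the numbers \eqref{eq:sporadic}, or is one of
\begin{equation*}
\frac65,\ \frac{13}{10},\ \frac{16}{11};\qquad
\frac{81}{70},\ \frac54,\ \frac{27}{20},\ \frac{91}{66},\ \frac75,\
\frac{10}7,\ \frac{22}{15}.
\end{equation*}
The first three numbers are the terms $m=4,5,11$ of the first series.
The others are the terms $m=5,6,8,9,10,12,18$ of the second.

Conversely, the two series are given by $1/2+S_{\su}(2;1,m-2)$ and
$S_{\su}(2;2,m-2)$. The numbers \eqref{eq:sporadic} are the central charges of
\begin{gather*}
(\su(2)_5,\un(1)),\qquad(\so(5)_2,A_1^{10}),\qquad(\su(2)_7,\un(1)),\\
(\sy(3)_1,A_1^{35}),\qquad((E_8)_3,D_8),
\end{gather*}
respectively. The least of all these numbers is $8/7$.
\end{proof}

\begin{rmk}
{\rm The computation also shows that there are exactly six elementary pairs of
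central charge $8/7$, namely
\begin{gather*}
(\su(2)_5,\un(1)),\qquad(\su(5)_1\op\su(5)_1,\su(5)_2),\qquad
(\su(5)_2,\so(5)),\\
(\so(10)_2,\un(5)),\qquad(\su(10)_1,\sy(5)),\qquad((E_6)_2,D_5T).
\end{gather*}
The first two give the isomorphic algebras $K(\mf{sl}_2,5)$ and
$\mathcal W_{6,7}(\mf{sl}_5)$ of \cite{ALY}. Each of the next three is related
to the first by Proposition \ref{prop:partners}.}
\end{rmk}

\end{document}
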